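\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{propo*}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\secat}{\sf secat}
\DeclareMathOperator{\cat}{\sf cat}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Motion planning with controlled collisions]
{Topological complexity of motion planning with controlled collisions in all dimensions}
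\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A no-$k$-equal manifold is the space of configurations of $n$ labeled particles in $\R^d$ in which fewer than $k$ particles occupy any one position. We show that, for $3\le k<n$ and every $d$, its Lusternik--Schnirelmann category is $\lfloor n/k\rfloor$ and its $s$-th sequential topological complexity is $s\lfloor n/k\rfloor$. For fixed $k$ and $d\ge 2$, these invariants had been determined for only finitely many $n$. The result extends to the $k$-parabolic arrangements of irreducible finite reflection groups, and to a parametrized setting. It rests on a general theorem, which carries the dimension bound for the category of the complement of a real subspace arrangement over to all of its higher-dimensional analogs.
\end{abstract}

\keywords{topological complexity, no-$k$-equal manifold, subspace arrangement}
\subjclass[2020]{55M30, 55R80, 55S40, 52C35}

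\maketitle

\section{Introduction}\label{sec:intro}

This paper determines how many cases a program must distinguish in order to steer a team of robots when collisions are limited, but not forbidden.

Suppose that two robots may share a position, while three may not. On a line, any three robots can circle the forbidden triple collision by overtaking one another in turn. Disjoint triples can do this independently, and each of them forces a planner to make a choice on the way to a standard position. It is known that nothing else does, so that the difficulty of the problem grows like one third of the number of robots.

In the plane or in space, much more can happen. A fourth robot can orbit a triple, one triple can orbit another, and so on. These motions raise the homotopy dimension of the configuration space, and with it the standard upper bound for the complexity. We will see that they do not raise the complexity itself. The answer found on the line is correct in every dimension.

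\subsection*{Controlled collisions}
The \emph{no-$k$-equal manifold} is the space
\[
M_d^{(k)}(n)=\{(x_1,\dots,x_n)\in(\R^d)^n\mid \text{no $k$ of the points $x_i$ coincide}\}.
\]
For $k=2$, this is the classical configuration space. The spaces with $k\ge 3$ arose in work of Bj\"orner, Lov\'asz, and Yao \cite{BLY} on lower bounds for linear decision trees. Their homology was studied by Bj\"orner and Welker \cite{BW}, and their cohomology rings were described by Dobrinskaya and Turchin \cite{DT}. In contrast to classical configuration spaces, they need not be formal. For instance, Miller \cite{Mi} found nontrivial Massey products in $M_2^{(3)}(n)$ for $n\ge 7$.

\subsection*{Topological complexity}
The sectional category $\secat(\pi)$ of a fibration $\pi$ is the least $q$ such that the base is covered by $q+1$ open sets, over each of which $\pi$ has a section. Let $T$ be a path-connected space. The Lusternik--Schnirelmann category $\cat(T)$ is the sectional category of the based path fibration of $T$. For $s\ge 2$, the sequential topological complexity $\tc_s(T)$ is that of the fibration $T^I\to T^s$ which evaluates a path at $s$ equally spaced times, including both endpoints. A local section of this fibration is a continuous rule for visiting $s$ prescribed states in order. The case $s=2$ is due to Farber \cite{Fa}, and the general case to Rudyak \cite{Ru}.

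For collision-free motion, these numbers are known. If $d,n\ge 2$, then $\tc_s(M^{(2)}_d(n))$ equals $s(n-1)$ for $d$ odd and $s(n-1)-1$ for $d$ even, see \cite{FY,FG,GG}. We settle the remaining values of $k$. The following is the symmetric group case of Theorem \ref{thm:main}.

\begin{thm*}
Let $3\le k<n$. For all $d\ge 1$ and $s\ge 2$,
\[
\cat\bigl(M_d^{(k)}(n)\bigr)=\Bigl\lfloor\frac nk\Bigr\rfloor
\quad\text{and}\quad
\tc_s\bigl(M_d^{(k)}(n)\bigr)=s\Bigl\lfloor\frac nk\Bigr\rfloor .
\]
\end{thm*}

For $n\le k$, the space is contractible or is homotopy equivalent to a sphere, see Remark \ref{rem:small}.

The case $d=1$ is a theorem of Gonz\'alez, Le\'on-Medina, and Roque-M\'arquez \cite{GLR}. The problem for $d\ge 2$ was taken up by Gonz\'alez and Le\'on-Medina \cite{GL}. They established the lower bounds, and showed by obstruction theory that these are attained when
\[
n-(k-1)\Bigl\lfloor\frac nk\Bigr\rfloor\le\frac{dk-2}{d-1}.
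\]
For given $d$ and $k$, this condition holds for finitely many $n$. For triple collisions in the plane, it covers $n\le 10$ and $n=12$, and the resulting bounds for the category grow like $n/3$ and $4n/9$. To our knowledge, the other cases have remained open. The theorem shows in particular that Massey products never improve on the cup length estimates for these spaces.

\subsection*{Passing between dimensions}
Our strategy comes from the work of Cohen, Farber, and Weinberger \cite{CFW2} on collision-free motion among obstacles. They obtain a sharp upper bound in the lowest dimension, for them the plane, from a dimension count. They then use this bound to show that the obstruction to a section of a fiberwise join vanishes in the higher even dimensions, where the dimension count is no longer sharp.

In \cite{CFW2}, there is a single obstruction, and it can be transported through the cohomology ring. Here, the homotopy dimension of the base exceeds the connectivity of the fiber by an amount linear in $n$, so that higher obstructions intervene. We therefore transport the section itself. We regard $\R^d$ as a family of parallel lines, so that a configuration in $\R^d$ is a collection of configurations on lines, which split and merge as the particles move. We show that the one-dimensional problems can be solved compatibly with all of these splittings.

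The argument applies to any arrangement $\A$ of linear subspaces of a real vector space $V$. Let $M(\A)$ be its complement, and let $\A^d$ be the arrangement of the subspaces $A\otimes\R^d$ of $V\otimes\R^d$, for $A\in\A$. Theorem \ref{thm:transfer} states that, if $M(\A)$ is $(c-1)$-connected and has homotopy dimension at most $h$, where $1\le c\le h$, then
\[
\cat\bigl(M(\A^d)\bigr)\le h/c\quad\text{for every $d\ge 1$.}
\]
For $d=1$, this is the classical estimate. For coordinate arrangements, the category of the real and complex complements has been compared by Beben and Grbi\'c \cite{BG}.

\section{Sectional category}\label{sec:secat}

We collect here the general facts which will be needed. Fibrations of spaces are Hurewicz fibrations. For a fibration $\pi\colon P\to E$, let $J_q(\pi)\to E$ denote the fiberwise join of $q+1$ copies of $\pi$. Its points are the formal convex combinations $t_0z_0+\dots+t_qz_q$ of points $z_i$ in one fiber of $\pi$.

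\begin{prop}[{Schwarz \cite{Sch}}]\label{prop:schwarz}
Let $\pi$ and $\pi'$ be fibrations over metrizable spaces. Then $\secat(\pi)\le q$ if and only if $J_q(\pi)$ admits a section. Furthermore, $\secat(\pi\times\pi')\le\secat(\pi)+\secat(\pi')$.
\end{prop}

For an ideal $\mathcal I$ in a graded ring, let $\cl(\mathcal I)$ be the greatest number of homogeneous elements of $\mathcal I$ with nonzero product.

\begin{prop}[{\cite{Sch,Ru}}]\label{prop:cup}
Let $T$ be a connected manifold, and let $\Delta\colon T\to T^s$ be the diagonal. With $\Z_2$ coefficients,
\[
\cat(T)\ge\cl\bigl(\widetilde H^*(T)\bigr)\quad\text{and}\quad
\tc_s(T)\ge\cl\bigl(\ker[\Delta^*\colon H^*(T^s)\to H^*(T)]\bigr).
\]
\end{prop}

We will also allow the configuration space to depend on external parameters, as in \cite{CFW1,FP}. Let $p\colon E\to B$ be a locally trivial fibration of metrizable spaces, with path-connected fiber $T$. Write $E^I_B$ for the space of paths in $E$ which stay in one fiber, and $E^s_B$ for the space of $s$-tuples of points in one fiber.

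\begin{definition}
The sequential parametrized topological complexity $\tc_s[p]$ is the sectional category of the fibration $E^I_B\to E^s_B$ which evaluates a path at the times $0,1/(s-1),\dots,1$.
\end{definition}

If $p$ has a section $\sigma$, let
\[
\pi_\sigma\colon\{\gamma\in E^I_B\mid\gamma(1)\in\sigma(B)\}\to E,\qquad\gamma\mapsto\gamma(0).
\]
This is a pullback of the fibration $E^I_B\to E^2_B$ of \cite[Prop.~2.1]{CFW2}. When $B$ is a point, it is the based path fibration, and $\secat(\pi_\sigma)=\cat(T)$.

\begin{prop}\label{prop:param}
We have $\tc_s(T)\le\tc_s[p]\le s\cdot\secat(\pi_\sigma)$.
\end{prop}

\begin{proof}
For the first inequality, restrict to one fiber of $p$. By Proposition \ref{prop:schwarz}, the restriction of $\pi_\sigma\times\dots\times\pi_\sigma$ to $E^s_B\subseteq E^s$ has sectional category at most $s\cdot\secat(\pi_\sigma)$. A local section of it provides paths from $e_1,\dots,e_s$ to the common point $\sigma(p(e_1))$. Traveling from each $e_i$ to this point, and on to $e_{i+1}$, gives a local section of $E^I_B\to E^s_B$.
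\end{proof}

\section{Local complements of a subspace arrangement}\label{sec:local}

Let $\A$ be a finite set of linear subspaces of a Euclidean space $V$, all of codimension at least two. Let $L$ be the set of \emph{flats}, that is, of intersections of members of $\A$, including $V$ itself. We order $L$ by inclusion. For $X\in L$, put
\[
\A_X=\{A\in\A\mid A\supseteq X\}\quad\text{and}\quad M_X=V\smallsetminus\bigcup_{A\in\A_X}A .
\]
If $X\subseteq Y$, then $M_X\subseteq M_Y$. So these \emph{local complements} form a diagram of spaces indexed by $L$, whose smallest member is $M(\A)$. Let $X\vee Y$ denote the smallest flat containing $X$ and $Y$, and note that
\begin{equation}\label{eq:join}
\A_{X\vee Y}=\A_X\cap\A_Y .
\end{equation}

For each flat $Y$, choose a vector $v_Y\in Y$ which lies in no member of $\A\smallsetminus\A_Y$. The subspaces $A+\R v_Y$, for $A\in\A$ and $Y\in L$, are proper. Choose a point $x_0$ outside all of them. This will be the base point of every $M_X$.

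It is a familiar fact that each local complement is a homotopy retract of $M(\A)$. We need the following precise form.

\begin{prop}\label{prop:theta}
For each flat $Y$, there is a based map $\theta_Y\colon V\to V$ with these properties.
\begin{enumerate}
\item The image of $\theta_Y$ misses every $A\in\A\smallsetminus\A_Y$.
\item For every flat $Z$, we have $\theta_Y(M_{Y\vee Z})\subseteq M_Z$.
\item The restriction $\theta_Y\colon M_Y\to M_Y$ is based homotopic to the identity.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\delta>0$ so that $v_Y$ has distance at least $\delta$ from each member of $\A\smallsetminus\A_Y$. Let $N$ be the union of the subspaces $A+\R v_Y$, for $A\in\A$. Choose a continuous function $\chi\colon V\to[0,1]$ which is $1$ on $N$ and $0$ at $x_0$, and define
\[
\theta_Y(x)=x+\lambda(x)v_Y,\qquad\lambda(x)=\chi(x)\bigl(1+\|x\|/\delta\bigr).
\]
Let $A\in\A\smallsetminus\A_Y$. If $x\notin N$, the whole line $x+\R v_Y$ misses $A$. If $x\in N$, the distance from $\theta_Y(x)$ to $A$ is at least $\lambda(x)\delta-\|x\|>0$. This proves (1).

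If $A\in\A_Y$, then $v_Y\in A$, so $x+tv_Y\in A$ if and only if $x\in A$. Together with (1) and \eqref{eq:join}, this gives (2). It also shows that $x+t\lambda(x)v_Y$, for $0\le t\le 1$, is a based homotopy within $M_Y$, which gives (3).
\end{proof}

Taking $Z=\bigcap_{A\in\A}A$ in (2), we see that $\theta_Y$ maps $M_Y$ into $M(\A)$. So (3) has the following consequence.

\begin{cor}\label{cor:retract}
Suppose that $M(\A)$ is $(c-1)$-connected, and is homotopy equivalent to a CW-complex of dimension at most $h$. Then each $M_Y$ is $(c-1)$-connected, and is dominated by that complex.
\end{cor}

The next result will allow us to make compatible choices on all of the local complements. Its proof is modeled on Moore's proof that a simplicial group is a Kan complex.

\begin{prop}\label{prop:onto}
Let $\Phi$ be a functor from based spaces to groups which takes based homotopic maps to equal homomorphisms. Then, for every flat $X$, the homomorphism
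\[
\Phi(M_X)\longrightarrow\lim_{Y\supsetneq X}\Phi(M_Y)
\]
is surjective.
\end{prop}

\begin{proof}
List the flats properly containing $X$ as $Y_1,\dots,Y_m$, in order of nonincreasing dimension. Let $a=(a_Y)$ be an element of the limit, and suppose that $a_{Y_i}=1$ for all $i<\ell$. Put $Y=Y_\ell$, and let $b\in\Phi(M_X)$ be the image of $a_Y$ under the map induced by $\theta_Y\colon M_Y\to M_X$.

By Proposition \ref{prop:theta}(3), the image of $b$ in $\Phi(M_Y)$ is $a_Y$. Now let $Z=Y_i$ with $i<\ell$. Then $Z\not\subseteq Y$, so $Y\vee Z$ has larger dimension than $Y$, and hence $a_{Y\vee Z}=1$. By Proposition \ref{prop:theta}(2), the composite $M_Y\to M_X\subseteq M_Z$ factors as
\[
M_Y\subseteq M_{Y\vee Z}\xrightarrow{\ \theta_Y\ }M_Z .
\]
The first of these maps takes $a_Y$ to $a_{Y\vee Z}=1$. So the image of $b$ in $\Phi(M_Z)$ is trivial.

Multiplying $a$ by the image of $b^{-1}$ thus makes its components trivial for all $i\le\ell$. Doing this for $\ell=1,\dots,m$ shows that every element of the limit comes from $\Phi(M_X)$.
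\end{proof}

\section{Controlled collisions in Euclidean spaces}\label{sec:main}

The natural setting for our main theorem is that of reflection groups, for which we refer to \cite{Hu}. Let $W$ be an irreducible finite reflection group acting on a Euclidean space $V$, possibly with nonzero fixed space. Let $S$ be a set of simple roots. The Coxeter graph $\Gamma$ is a tree with vertex set $S$. We identify subsets of $S$ with the subgraphs they induce. For $J\subseteq S$, let $V_J$ be the span of $J$, and let $W_J$ be the group generated by the corresponding reflections.

Fix $k\ge 3$. The \emph{$k$-parabolic arrangement} of Barcelo, Severs, and White \cite{BSW} is
\[
\W_k=\{w(V_C^\perp)\mid w\in W,\ C\subseteq S\text{ connected},\ |C|=k-1\}.
\]
A \emph{packing} in a forest $F$ is a family of disjoint connected sets of $k-1$ vertices, no two of which are joined by an edge. Let $\mu_k(F)$ be the largest size of a packing.

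If $W$ is the symmetric group acting on $\R^n$, then $\W_k$ consists of the subspaces on which some $k$ coordinates agree, and $M(\W_k^d)=M_d^{(k)}(n)$. In this case, $\Gamma$ is a path with $n-1$ vertices, and $\mu_k(\Gamma)=\lfloor n/k\rfloor$.

Finally, let $\zeta$ be a real vector bundle of rank $d$ over a nonempty finite CW-complex $B$. For an arrangement $\A$ in $V$, removing the subbundles $A\otimes\zeta$ from $V\otimes\zeta$ yields a locally trivial fibration
\[
p\colon M(\A,\zeta)\to B
\]
with fiber $M(\A^d)$. For the symmetric group, it describes particles moving in a vector space which varies with a parameter $b\in B$.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible finite reflection group of rank at least $k$, where $k\ge 3$, and let $\mu=\mu_k(\Gamma)$. For all $d\ge 1$ and $s\ge 2$,
\[
\cat\bigl(M(\W_k^d)\bigr)=\mu\quad\text{and}\quad\tc_s\bigl(M(\W_k^d)\bigr)=s\mu .
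\]
Furthermore, if the vector bundle $\zeta$ has a nowhere vanishing section, then
\[
\tc_s[p\colon M(\W_k,\zeta)\to B]=s\mu .
\]
\end{theorem}

\begin{remark}\label{rem:small}
If $W$ has rank less than $k-1$, the arrangement is empty. If $W$ has rank $k-1$, then $M(\W_k^d)$ is homotopy equivalent to the sphere of dimension $d(k-1)-1$. Its category is $1$, and $\tc_s$ is $s-1$ or $s$ according as the dimension of the sphere is odd or even \cite{Ru,BGRT}.
\end{remark}

We will use the following observation twice. For $A\in\W_k$, the space $A^\perp$ is spanned by $k-1$ roots which cannot be separated into two nonempty, mutually orthogonal sets. Every root in $V_J$ lies in $V_C$ for some component $C$ of $J$, and distinct components are orthogonal. Consequently,
\begin{equation}\label{eq:contain}
A\supseteq V_J^\perp\iff A^\perp\subseteq V_C\ \text{ for some component $C$ of $J$.}
\end{equation}

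We begin with the lower bounds. For the symmetric group, these are due to \cite{GLR,GL}.

\begin{prop}\label{prop:lower}
In the situation of Theorem \ref{thm:main}, we have $\cat(M(\W_k^d))\ge\mu$ and $\tc_s(M(\W_k^d))\ge s\mu$.
\end{prop}

\begin{proof}
Let $C_1,\dots,C_\mu$ be a packing in $\Gamma$, with union $J$. By \eqref{eq:contain}, the members of $\W_k$ containing the flat $X=V_J^\perp$ are precisely the subspaces $A_i=V_{C_i}^\perp$. Let $w$ be the product, in any order, of the reflections in the roots of $S\smallsetminus J$. The members of $\W_k$ containing $wX$ are the subspaces $wA_i$.

We claim that $wA_i\ne A_j$ for all $i$ and $j$. Suppose otherwise, and let $\alpha\in C_i$. Then $w\alpha-\alpha$ lies both in $V_J$ and in $V_{S\smallsetminus J}$, so $w\alpha=\alpha$. Now, if a product $\rho_1\cdots\rho_m$ of reflections in linearly independent roots $\beta_1,\dots,\beta_m$ fixes $\alpha$, then $\alpha$ is orthogonal to each $\beta_j$. Indeed, the vector $\rho_1\alpha-\alpha=\rho_2\cdots\rho_m\alpha-\alpha$ is both a multiple of $\beta_1$ and a combination of $\beta_2,\dots,\beta_m$, so it vanishes, and induction applies. Hence $C_i$ is orthogonal to $S\smallsetminus J$, and therefore to all of $S\smallsetminus C_i$. This is impossible, since $\Gamma$ is connected and has more than $k-1$ vertices.

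Write $M=M(\W_k^d)$. Let $T$ and $T'$ be the local complements of $\W_k^d$ at the flats $X\otimes\R^d$ and $wX\otimes\R^d$. Since the spaces $V_{C_i}$ are mutually orthogonal, each of $T$ and $T'$ is homotopy equivalent to a product of $\mu$ spheres of dimension $a=d(k-1)-1$. Proposition \ref{prop:theta}, applied to $\W_k^d$, provides maps $\theta\colon T\to M$ and $\theta'\colon T'\to M$.

The complement of $A_i\otimes\R^d$ in $V\otimes\R^d$ is homotopy equivalent to $S^a$. Let $u_i\in H^a(M;\Z_2)$ be the restriction of the generator of its cohomology, and define $u_i'$ in the same way from $wA_i$. By Proposition \ref{prop:theta}(3), the classes $\theta^*(u_1\cdots u_\mu)$ and $\theta'^*(u_1'\cdots u_\mu')$ are nonzero. In particular, $\cat(M)\ge\mu$. By the claim and Proposition \ref{prop:theta}(1), the map $\theta$ extends to a map from the contractible space $V\otimes\R^d$ to the complement of $wA_i\otimes\R^d$. So $\theta^*u_i'=0$, and likewise $\theta'^*u_i=0$.

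Let $u[j]$ denote the pullback of a class $u$ along the $j$-th projection $M^s\to M$. The class
\[
\Psi=\prod_{i=1}^{\mu}\bigl(u_i'[1]+u_i'[2]\bigr)\cdot\prod_{j=2}^{s}\prod_{i=1}^{\mu}\bigl(u_i[1]+u_i[j]\bigr)
\]
is a product of $s\mu$ elements of $\ker\Delta^*$. Its pullback along $\theta'\times\theta\times\dots\times\theta$ is
\[
\theta'^*(u_1'\cdots u_\mu')\otimes\theta^*(u_1\cdots u_\mu)\otimes\dots\otimes\theta^*(u_1\cdots u_\mu)\ne 0 .
\]
So $\Psi\ne 0$, and Proposition \ref{prop:cup} gives $\tc_s(M)\ge s\mu$.
\end{proof}

It remains to prove the upper bounds. We first describe the homotopy type of the complement for $d=1$, and then deduce the bounds in all dimensions from this description.

\subsection*{The line}
Put $r=k-2$. For a finite forest $F$, let $\Delta(F)$ be the simplicial complex whose faces are the sets of vertices with no connected component of more than $r$ elements. We regard $\Delta(\emptyset)=\{\emptyset\}$ as the sphere $S^{-1}$. The next two propositions are essentially known, see \cite{DSS} for the first and \cite{BW,SW} for the second. We include short proofs, since we need the bound in terms of $\mu_k$.

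\begin{prop}\label{prop:forest}
If $F$ is nonempty, then $\Delta(F)$ is homotopy equivalent to a wedge of spheres, each of dimension $jr-1$ for some $j$ with $1\le j\le\mu_k(F)$. The empty wedge is understood to be a point.
\end{prop}

\begin{proof}
We use induction on the number of vertices. Let $u$ be a vertex with at most one neighbor. The faces $J$ for which $J\cup\{u\}$ is again a face form a cone $\Lambda$, so $\Delta(F)\simeq\Delta(F)/\Lambda$.

Let $J$ be a face not in $\Lambda$, and let $C$ be the component of $u$ in $J\cup\{u\}$. Then $|C|\ge r+1$. Since $u$ has only one neighbor, $C\smallsetminus\{u\}$ is a component of $J$, and so $|C|=r+1$. Let $F_C$ be the forest obtained from $F$ by deleting $C$ and all vertices adjacent to it. The faces outside $\Lambda$ are thus exactly the sets
\[
(C\smallsetminus\{u\})\cup J',
\]
where $C$ is a connected set of $r+1$ vertices containing $u$, and $J'\in\Delta(F_C)$. Deleting an element of $C\smallsetminus\{u\}$ from such a face gives a face of $\Lambda$. It follows that
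\[
\Delta(F)/\Lambda\simeq\bigvee_C\Sigma^r\Delta(F_C).
\]
Adding $C$ to a packing in $F_C$ gives a packing in $F$, so $\mu_k(F_C)\le\mu_k(F)-1$. If $F_C$ is empty, the corresponding summand is $S^{r-1}$. Otherwise, the inductive hypothesis applies to it.
\end{proof}

\begin{prop}\label{prop:line}
The space $M(\W_k)$ is homotopy equivalent to a CW-complex with one $0$-cell, whose other cells have dimensions among $r,2r,\dots,\mu r$. In particular, it is $(r-1)$-connected, and has homotopy dimension at most $\mu r$.
\end{prop}

\begin{proof}
We may discard the fixed space of $W$, and assume that $V=V_S$. The mirrors of $W$ triangulate the unit sphere, and the members of $\W_k$ meet it in a subcomplex. The dual cell decomposition is the boundary of the permutohedron $\Pi$, the convex hull of a free $W$-orbit. The faces of $\Pi$ are indexed by the cosets $wW_J$, and the simplex dual to $wW_J$ spans $w(V_J^\perp)$.

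The complement of a subcomplex deformation retracts onto the union of the cells dual to the remaining simplices. So, by \eqref{eq:contain}, $M(\W_k)$ is homotopy equivalent to the union $K$ of the faces $wW_J$ with $J\in\Delta(\Gamma)$.

Choose a linear function which takes distinct values at the vertices of $\Pi$. The edges at the vertex $w$ are indexed by $S$. Let $D(w)\subseteq S$ index those along which the function decreases. The function attains its maximum on the face $wW_J$ at $w$ if and only if $J\subseteq D(w)$. Hence the descending link of $w$ in $K$ is $\Delta(D(w))$.

By the Morse lemma of Bestvina and Brady \cite[\S 2]{BB}, the complex $K$ is obtained, up to homotopy, by successively attaching cones on the descending links. The set $D(w)$ is empty only at the minimum, which contributes the $0$-cell. Since $\mu_k(D(w))\le\mu$, Proposition \ref{prop:forest} shows that the other vertices contribute cells of the stated dimensions.
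\end{proof}

\subsection*{Higher dimensions}
We now return to an arbitrary arrangement. In the following statement, $\underline{\R}$ denotes the trivial line bundle.

\begin{theorem}\label{thm:transfer}
Let $\A$ be a finite arrangement of linear subspaces of $V$. Suppose that $M(\A)$ is $(c-1)$-connected, and is homotopy equivalent to a CW-complex of dimension at most $h$, where $1\le c\le h$. Put $q=\lfloor h/c\rfloor$. Then
\[
\cat\bigl(M(\A^d)\bigr)\le q\quad\text{for every $d\ge 1$.}
\]
More generally, for any vector bundle $\xi$ over a finite CW-complex $B$, the fibration $M(\A,\underline{\R}\oplus\xi)\to B$ has a section $\sigma$ with $\secat(\pi_\sigma)\le q$.
\end{theorem}

Since $M(\A)$ is connected, all members of $\A$ have codimension at least two, and we may use the notation of Section \ref{sec:local}. For $X\in L$, let
\[
G_X\to M_X
\]
be the fiberwise join of $q+1$ copies of the based path fibration of $M_X$. Its points are convex combinations of $q+1$ paths in $M_X$ which have a common starting point and end at $x_0$. These fibrations form a map of diagrams indexed by $L$.

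Each of them has a section, for dimensional reasons. The point is that the sections can be chosen compatibly, after replacing $G$ by an equivalent diagram. We write $\Sing$ for the singular simplicial set.

\begin{prop}\label{prop:natural}
The map of diagrams $\Sing G\to\Sing M$ factors as
\[
\Sing G\longrightarrow R\longrightarrow\Sing M,
\]
where each $\Sing G_X\to R_X$ is a weak equivalence, and the map of diagrams $R\to\Sing M$ has a section.
\end{prop}

\begin{proof}
We check the hypotheses of the proposition in the Appendix, with $N=(q+1)c-1$. Note that $N\ge h\ge 1$. By Corollary \ref{cor:retract}, each $M_X$ is connected, and is dominated by a complex of dimension at most $N$.

The fiber $F_X$ of $G_X$ over $x_0$ is the join of $q+1$ copies of $\Omega M_X$. We base it at the constant loop in the first copy. By Corollary \ref{cor:retract}, the space $\Omega M_X$ is $(c-2)$-connected. So $F_X$ is $((q+1)c-2)$-connected, that is, $(N-1)$-connected.

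Finally, for $j\ge 1$, we have $\pi_j(F_X)=\Phi(M_X)$, where
\[
\Phi(T)=\pi_j(\Omega T*\dots*\Omega T)
\]
is a homotopy invariant functor of the based space $T$. By Proposition \ref{prop:onto}, the map $\pi_j(F_X)\to\lim_{Y\supsetneq X}\pi_j(F_Y)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The first assertion is the case of the second in which $B$ is a point and $\xi=\R^{d-1}$.

Let $D$ be the total space of $V\otimes\xi$, and for $y\in D$, let $\A_y$ be the set of those $A\in\A$ for which $y\in A\otimes\xi$. The space $E=M(\A,\underline{\R}\oplus\xi)$ is then
\[
E=\{(x,y)\in V\times D\mid x\notin A\text{ for all }A\in\A_y\}.
\]
It contains $\{x_0\}\times D$. Put $\sigma(b)=(x_0,0_b)$. By Proposition \ref{prop:schwarz}, we must produce a section of $J_q(\pi_\sigma)\to E$.

For a flat $X$, the set
\[
O_X=\{y\in D\mid\A_y\subseteq\A_X\}
\]
is open in $D$. It decreases as $X$ increases, and $O_X\cap O_Y=O_{X\vee Y}$ by \eqref{eq:join}. The open sets $U_X=M_X\times O_X$ are contained in $E$. They also cover $E$. Indeed, if $(x,y)\in E$ and $X$ is the intersection of the members of $\A_y$, then $\A_X=\A_y$, and so $(x,y)\in U_X$.

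Let $y\in O_X$, and let $\gamma$ be a path in $M_X$ from $x$ to $x_0$. Follow the path $t\mapsto(\gamma(t),y)$, and then the segment $t\mapsto(x_0,(1-t)y)$. The result is a path within one fiber of $E\to B$, from $(x,y)$ to a point of $\sigma(B)$. Applying this to each path in a convex combination gives a map
\begin{equation}\label{eq:extend}
G_X\times O_X\longrightarrow J_q(\pi_\sigma)
\end{equation}
which covers the inclusion $U_X\subseteq E$. Its formula does not depend on $X$.

To assemble these maps, we use a homotopy colimit. For a diagram $K$ of simplicial sets indexed by $L$, let $\HH(K)$ be the diagonal of the bisimplicial set
\[
[m]\longmapsto\coprod_{X_0\subseteq\dots\subseteq X_m}K_{X_0}\times\Sing O_{X_m}.
\]
Here, the face maps omit a flat, and use $K_{X_0}\to K_{X_1}$ or $O_{X_m}\subseteq O_{X_{m-1}}$ where necessary. The functor $\HH$ takes objectwise weak equivalences to weak equivalences, see \cite[Ch.~IV, Prop.~1.7]{GJ}. The maps \eqref{eq:extend} give a commutative square
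\begin{equation}\label{eq:square}
\begin{array}{ccc}
\HH(\Sing G)&\longrightarrow&\Sing J_q(\pi_\sigma)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\HH(\Sing M)&\longrightarrow&\Sing E .
\end{array}
\end{equation}
By Proposition \ref{prop:natural}, the left-hand map has a right inverse in the homotopy category.

We claim that the bottom map has one as well. For a nonempty subset $P\subseteq L$, let $U_P=\bigcap_{X\in P}U_X$, and let $X(P)$ be the smallest flat containing all members of $P$. Let $\mathcal C$ be the diagonal of the bisimplicial set
\[
[m]\longmapsto\coprod_{\emptyset\ne P_0\subseteq\dots\subseteq P_m}\Sing U_{P_m}.
\]
This is the homotopy colimit of the intersections of the open cover $\{U_X\}$, and the natural map $\mathcal C\to\Sing E$ is a weak equivalence \cite{Se,DI}. A chain $P_0\subseteq\dots\subseteq P_m$ determines a chain of flats $X(P_0)\subseteq\dots\subseteq X(P_m)$, and
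\[
U_{P_m}\subseteq M_{X(P_0)}\times O_{X(P_m)} .
\]
These inclusions define a map $\mathcal C\to\HH(\Sing M)$ over $\Sing E$. This proves the claim.

It follows that the right-hand map in \eqref{eq:square} has a right inverse in the homotopy category. The space $E$ is open in a vector bundle over a finite complex, so it has the homotopy type of a CW-complex. Hence $J_q(\pi_\sigma)\to E$ has a section up to homotopy. Since this map is a fibration, it has a section.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By Proposition \ref{prop:line}, Theorem \ref{thm:transfer} applies to $\W_k$ with $c=r$ and $h=\mu r$, so that $q=\mu$. Thus $\cat(M(\W_k^d))\le\mu$. A bundle $\zeta$ of rank $d$ with a nowhere vanishing section is of the form $\underline{\R}\oplus\xi$. So Proposition \ref{prop:param} gives
\[
\tc_s\bigl(M(\W_k^d)\bigr)\le\tc_s[p\colon M(\W_k,\zeta)\to B]\le s\mu .
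\]
This applies in particular to $\zeta=\R^d$ over a point. By Proposition \ref{prop:lower}, all of these inequalities are equalities. \qed

\section*{Appendix}

We prove here the general statement about diagrams which was used in Proposition \ref{prop:natural}. The argument is the usual induction over matching objects, for which see \cite[\S 5.1]{Ho}. A diagram $K$ indexed by a poset has a map $K_X\to K_Y$ whenever $X\le Y$.

\begin{propo*}
Let $L$ be a finite poset, and let $G\to M$ be a map of diagrams of based Kan complexes indexed by $L$. Suppose that each $G_X\to M_X$ is a Kan fibration, with fiber $F_X$ over the base point. Let $N\ge 1$, and assume the following for every $X\in L$.
\begin{enumerate}
\item $M_X$ is connected, and is dominated by a complex of dimension at most $N$.
\item $F_X$ is $(N-1)$-connected.
\item The map $\pi_j(F_X)\to\lim_{Y>X}\pi_j(F_Y)$ is surjective for all $j\ge 1$.
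\end{enumerate}
Then $G\to M$ factors as an objectwise weak equivalence $G\to R$, followed by a map of diagrams $R\to M$ which has a section.
\end{propo*}

\begin{proof}
We construct $R$ by downward induction. Given $R_Y$ for all $Y>X$, let $Q_X$ be the pullback of
\[
M_X\longrightarrow\lim_{Y>X}M_Y\longleftarrow\lim_{Y>X}R_Y .
\]
Factor $G_X\to Q_X$ as a weak equivalence $G_X\to R_X$ followed by a Kan fibration $\rho_X\colon R_X\to Q_X$. Then $R\to M$ is a Reedy fibration, so the maps $\lim_{Y>X}R_Y\to\lim_{Y>X}M_Y$ are Kan fibrations \cite[\S 5.1]{Ho}. Hence so are $Q_X\to M_X$ and $R_X\to M_X$.

The fiber of $R_X\to M_X$ over the base point is naturally weakly equivalent to $F_X$, and from now on we denote it by $F_X$. For $P\subseteq L$, write $F(P)=\lim_{Y\in P}F_Y$. The fiber of $Q_X\to M_X$ over the base point is $F(L_{>X})$, and $\rho_X$ restricts to a Kan fibration
\begin{equation}\label{eq:match}\tag{$*$}
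F_X\longrightarrow F(L_{>X}).
\end{equation}
Let $K_X$ be its fiber over the base point.

We claim that, for every upward closed $P\subseteq L$, the complex $F(P)$ is connected, and
\[
\pi_j(F(P))\cong\lim_{Y\in P}\pi_j(F_Y)\quad\text{for all $j\ge 1$.}
\]
This is clear if $P$ is empty. Otherwise, let $X$ be a minimal element of $P$. By induction, the claim holds for $P'=P\smallsetminus\{X\}$ and for $L_{>X}\subseteq P'$. By (3), the fibration \eqref{eq:match} is then a map of connected complexes which is surjective on all homotopy groups. So its connecting maps are trivial, $K_X$ is connected, and
\begin{equation}\label{eq:kernel}\tag{$**$}
\pi_j(K_X)=\ker\Bigl[\pi_j(F_X)\to\lim_{Y>X}\pi_j(F_Y)\Bigr].
\end{equation}
The map $F(P)\to F(P')$ is a pullback of \eqref{eq:match}, so its connecting maps are trivial too. Hence $F(P)$ is connected, and $\pi_j(F(P))$ is an extension of $\pi_j(F(P'))$ by $\pi_j(K_X)$. By (3) and \eqref{eq:kernel}, the group $\lim_{Y\in P}\pi_j(F_Y)$ is an extension of $\lim_{Y\in P'}\pi_j(F_Y)$ by the same group. The natural map is compatible with these extensions, and the claim follows.

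Taking $P=L_{\ge X}$ shows that \eqref{eq:kernel} holds for every $X$. So $K_X$ is $(N-1)$-connected, by (2). Since $M_X$ and $F(L_{>X})$ are connected, so is $Q_X$. Thus all fibers of $\rho_X$ are $(N-1)$-connected.

We now construct the section by downward induction. Compatible sections $M_Y\to R_Y$, for all $Y>X$, determine a section $M_X\to Q_X$. Pull $\rho_X$ back along this map. The result is a Kan fibration over $M_X$ with $(N-1)$-connected fibers. Its further pullback to the dominating complex in (1) has a section, by obstruction theory. So it has a section up to homotopy, and therefore a section. This is a section of $R_X\to M_X$ which is compatible with those already chosen.
\end{proof}

\end{document}
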